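# Upper limit of nonadiabatic spin pumping under relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much spin current a magnetic quantum dot can emit into a wide-band lead when its magnetization may follow any periodic trajectory. For level width $\Gamma$, exchange energy $M$ and inverse temperature $\beta$, the dc spin current never exceeds $\Gamma\tanh(\beta M/2)$, whatever the frequency and the coupling strength. This bound is sharp, and it follows from a causality sum rule for the Floquet scattering matrix. It extends to multilevel dots with arbitrary one-body Hamiltonians and, at weak coupling, to interacting dots. We also optimize the trajectory at a fixed cone angle. In the Markovian approximation, and at any coupling in the high-temperature limit, the optimum is uniform precession at the frequency $\sqrt{4M^2+\Gamma^2}$. For a strong equatorial magnetization, in contrast, shaped pulses give at least twice the current of uniform precession.

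## I. Introduction

A moving magnetization injects spin into an adjacent normal metal without any applied voltage. The smallest device of this kind is a magnetic quantum dot attached to one lead. Studies of this effect can be grouped by the motion they assume:

(i) slow motion, described by adiabatic scattering theory [1,2] and its corrections in powers of the frequency [3];

(ii) uniform precession at finite frequency, which becomes stationary in a rotating frame [4–6];

(iii) particular nonuniform motions, such as pulsed resonance [7] and steplike precession [8,9].

Hashimoto, Tatara and Uchiyama [8] studied steplike precession with a second-order Markovian master equation. They found numerically that the spin current is linear in the frequency at first and then oscillates. They proposed to enhance it by synchronizing the steps with the Rabi oscillation, and they later included non-Markovian backflow [9].

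This leaves open how large the enhancement can be, and which motion produces it. Optimal control has been applied to nonadiabatic pumps described by rate equations [10]. General inequalities also bound the dissipation of a pump from below in terms of its current [11,12]. The dissipation depends on the protocol, however, so these inequalities do not give the largest current of a given device.

The purpose of this paper is to find the upper limit. Let $I$ be the number of spin-up electrons minus the number of spin-down electrons delivered to the lead per unit time, as in Ref. [8], and set $\hbar=1$. We prove that every periodic trajectory obeys

$$
|I|\le\Gamma\tanh\frac{\beta M}{2}. \tag{1}
$$

No adiabatic, Markovian or weak-coupling approximation is used. The known solution for uniform precession [4,5] approaches the right-hand side at resonance. The new statement is that no other protocol exceeds it. We also show when pulse shaping helps at a fixed cone angle, and we obtain the oscillation of Ref. [8] in closed form.

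Section II defines the model and Sec. III the current. Section IV derives the bound, Sec. V treats optimal protocols, and Sec. VI concludes.

## II. Model

The Hamiltonian is $H(t)=\mathbf d^\dagger h(t)\mathbf d+H_{\rm l}+H_{\rm t}$, with

$$
H_{\rm l}=\sum_a\int dE\,E\,c_a^\dagger(E)c_a(E),\qquad
H_{\rm t}=\sum_{j,a}\int\frac{dE}{\sqrt{2\pi}}\,W_{ja}d_j^\dagger c_a(E)+{\rm H.c.} \tag{2}
$$

The index $j$ runs over finitely many dot states, including spin. The Hermitian matrix $h(t)$ is bounded and piecewise continuous, with period $\mathcal T=2\pi/\Omega$. An overline denotes the average over a period.

Each of the finitely many lead channels $a$ has spin $\sigma_a=\pm1$, and we write $\sigma={\rm diag}(\sigma_a)$. All channels have the same distribution $f(E)=1/(e^{\beta(E-\mu)}+1)$.

We take $W$ to be constant (wide-band limit) and define $\hat\Gamma=WW^\dagger$ and $\Gamma={\rm tr}\,\hat\Gamma/2$. Let $V(t,t')$ be the propagator of $h(t)-i\hat\Gamma/2$. We assume that it decays exponentially in $t-t'$, which means that no dot state is trapped.

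The *minimum model* is

$$
h(t)=\epsilon_{\rm d}-\mathbf M(t)\cdot\boldsymbol\sigma,\qquad W=\sqrt\Gamma\,\mathbb 1 , \tag{3}
$$

for which the decay is automatic. It is the model of Ref. [8] with a constant spectral density in place of the Ohmic one. We put $M^2=\overline{|\mathbf M|^2}$ and $M_\perp^2=\overline{M_x^2+M_y^2}$.

For a general dot, the role of $M$ is played by $\Delta$, where

$$
\Delta^2=\overline{{\rm tr}\,\hat\Gamma\,[h(t)-C]^2}\,\big/\,{\rm tr}\,\hat\Gamma . \tag{4}
$$

Here $C$ is any constant Hermitian matrix that commutes with $h(t)$ at all times, for example a multiple of the identity. In the minimum model, $C=\epsilon_{\rm d}$ gives $\Delta=M$.

## III. Formulation

### A. Floquet scattering matrix

The Heisenberg equations read $i\dot{\mathbf d}=(h-i\hat\Gamma/2)\mathbf d+W\mathbf c_{\rm in}$ and $\mathbf c_{\rm out}=\mathbf c_{\rm in}-iW^\dagger\mathbf d$ [13,14]. Regard $E=i\partial_t$ as an operator on functions of time, and let $G=(E-h+i\hat\Gamma/2)^{-1}$. Then $\mathbf c_{\rm out}=(1-T)\mathbf c_{\rm in}$, with

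$$
T=iW^\dagger GW,\qquad T(t,t')=\Theta(t-t')\,W^\dagger V(t,t')W . \tag{5}
$$

The resolvent identity gives

$$
\mathcal A\equiv i(G-G^\dagger)=G\hat\Gamma G^\dagger=G^\dagger\hat\Gamma G . \tag{6}
$$

Hence $1-T$ is unitary:

$$
A\equiv T+T^\dagger=T^\dagger T=TT^\dagger . \tag{7}
$$

For operators that commute with translation by $\mathcal T$, we use the trace per unit time and its inner product,

$$
\langle X,Y\rangle={\rm Tr}\,X^\dagger Y=\frac1{\mathcal T}\int_0^{\mathcal T}\!dt\int_{-\infty}^\infty\!dt'\;{\rm tr}\,X(t,t')^\dagger Y(t,t') . \tag{8}
$$

Equivalently, ${\rm Tr}$ is the trace over channels and sidebands, integrated over quasienergy with the measure $dE/2\pi$. It is therefore cyclic. We write $\|X\|^2=\langle X,X\rangle$.

Since $\partial_{t'}(VV^\dagger)=V\hat\Gamma V^\dagger$, we have $\int_{-\infty}^t V\hat\Gamma V^\dagger dt'=1$, and so

$$
\|T\|^2={\rm tr}\,\hat\Gamma=2\Gamma . \tag{9}
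$$

Every trace of products of $T$ below contains at least two factors $T$ or $T^\dagger$, with the other factors bounded. These traces converge absolutely.

### B. Spin current

With $S=1-T$ and $E_n=E+n\Omega$, the Floquet formula for the dc current [15] gives

$$
I=\int\frac{dE}{2\pi}\sum_{a,b,n}\sigma_a\,|S_{ab}(E,E_n)|^2\,[f(E_n)-f(E)] . \tag{10}
$$

The terms with $n=0$ vanish, so $S$ may be replaced by $T$. Thus $I=I[f]$, where for any bounded real function $g(E)$

$$
I[g]={\rm Tr}\,(T^\dagger\sigma Tg)-{\rm Tr}\,(A\sigma g) . \tag{11}
$$

This functional is linear in $g$ and vanishes for constant $g$. It is also continuous in $T$ with respect to the norm $\|\cdot\|$.

## IV. Upper bound on the spin current

Define $\eta=\|[\sigma,T]\|^2/4\Gamma$. We show that every dot of Sec. II has $\eta\le1$ and satisfies

$$
\boxed{\;|I|\le\eta\,\Gamma\tanh\frac{\beta\Delta}{2\eta}\le\Gamma\tanh\frac{\beta\Delta}{2}\;} \tag{12}
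$$

If $\eta=0$, the current vanishes.

### A. Sum rule

Let $g$ be either a bounded real function of $E$ or $\sigma$ itself. In both cases it commutes with $\sigma$. Define

$$
p={\rm Tr}\,(T^\dagger\sigma Tg),\qquad q={\rm Tr}\,(T\sigma T^\dagger g),\qquad r={\rm Tr}\,(A\sigma g).
$$

Expanding the commutators and using $T^\dagger T=TT^\dagger=A$, we find

$$
\langle[\sigma,T],[T,g]\rangle=p+q-2r . \tag{13}
$$

Using $A=T+T^\dagger$ as well, we find

$$
\langle T\sigma T,[T,g]\rangle={\rm Tr}\,(T^\dagger\sigma Ag)-{\rm Tr}\,(A\sigma T^\dagger g)=p-q, \tag{14}
$$

because the two terms ${\rm Tr}\,(T^\dagger\sigma T^\dagger g)$ cancel. Since $I[g]=p-r$, the sum of these equations is

$$
2I[g]=\langle Y,[T,g]\rangle,\qquad Y\equiv[\sigma,T]+T\sigma T . \tag{15}
$$

The norm of $Y$ does not depend on the protocol. To see this, set $g=\sigma$. Then $p=q$ and $r=\|T\|^2$. Equation (14) says that the two parts of $Y$ are orthogonal, and Eq. (13) gives

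$$
\|[\sigma,T]\|^2=2\|T\|^2-2p .
$$

For the second part of $Y$,

$$
\|T\sigma T\|^2={\rm Tr}\,(\sigma A\sigma A)=2p+2\,{\rm Re}\,{\rm Tr}\,(\sigma T\sigma T).
$$

The last trace is an integral of ${\rm tr}\,\sigma T(t,t')\sigma T(t',t)$. It vanishes by causality, since one factor requires $t>t'$ and the other $t'>t$. With Eq. (9) we obtain the sum rule

$$
\|Y\|^2=\|[\sigma,T]\|^2+\|T\sigma T\|^2=4\Gamma . \tag{16}
$$

In particular, $\eta\le1$.

### B. Two estimates

Write ${\rm osc}\,g=\sup g-\inf g$, and let ${\rm Lip}\,g$ be the Lipschitz constant of $g$.

The first estimate counts spin flips. In terms of the spin blocks of $T$, Eq. (11) reads

$$
I[g]=2\,{\rm Tr}\,(T_{\uparrow\downarrow}^\dagger T_{\uparrow\downarrow}\,g)-2\,{\rm Tr}\,(T_{\downarrow\uparrow}^\dagger T_{\downarrow\uparrow}\,g).
$$

From $I[1]=0$ we get $\|T_{\uparrow\downarrow}\|^2=\|T_{\downarrow\uparrow}\|^2=\|[\sigma,T]\|^2/8$. Shift $g$ so that its infimum is zero. Each of the two terms then lies between $0$ and $\eta\Gamma\,{\rm osc}\,g$, so

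$$
|I[g]|\le\eta\,\Gamma\;{\rm osc}\,g . \tag{17}
$$

The second estimate counts the energy exchanged with the drive. In the energy representation, a matrix element of $[T,g]$ is that of $T$ multiplied by a difference of two values of $g$. Hence $\|[T,g]\|\le\|[T,E]\|\,{\rm Lip}\,g$. For smooth $h$, Appendix A proves that

$$
\|[T,E]\|^2\le4\Gamma\Delta^2 , \tag{18}
$$

however fast $h$ varies. The Cauchy–Schwarz inequality in Eq. (15), together with Eq. (16), then yields

$$
|I[g]|\le2\Gamma\Delta\;{\rm Lip}\,g . \tag{19}
$$

Appendix A also extends Eq. (19) to protocols with jumps.

### C. Temperature dependence

We combine the estimates by the splitting used in real interpolation [16]. Suppose that a linear functional obeys $|L[g]|\le a\,{\rm osc}\,g$ and $|L[g]|\le b\,{\rm Lip}\,g$ for all bounded Lipschitz functions $g$.

Put $x=b/2a$ and $\lambda=-f'(\mu+x)$. Write $f=g_1+g_2$, where $-g_1'=\min(-f',\lambda)$. The function $-f'$ is symmetric about $\mu$ and decreases away from it. Therefore

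$$
{\rm Lip}\,g_1=\lambda,\qquad {\rm osc}\,g_2=\tanh(\beta x/2)-2x\lambda .
$$

The terms containing $\lambda$ cancel in the sum of the two bounds, leaving

$$
|L[f]|\le a\tanh\frac{\beta b}{4a}. \tag{20}
$$

The choice $a=\eta\Gamma$, $b=2\Gamma\Delta$ gives the first inequality in Eq. (12). The second holds because $\eta\tanh(y/\eta)$ increases with $\eta$ for $y>0$. At zero temperature Eq. (17) suffices. This proves Eq. (12), and hence Eq. (1).

In the minimum model $\eta$ can be bounded explicitly (Appendix B), which sharpens Eq. (1) to

$$
|I|\le\eta_0\,\Gamma\tanh\frac{\beta M}{2\eta_0},\qquad \eta_0=\frac{4M_\perp^2}{4M_\perp^2+\Gamma^2}. \tag{21}
$$

### D. Interacting dot

Equation (1) also holds for interacting dots in the weak-coupling (secular Floquet–Markov) limit. The dot may have any finite number of orbitals and any interaction that conserves charge and total spin. The magnetization must couple to the total spin, the tunneling must conserve spin, and the Floquet transition frequencies must be nondegenerate. Here $\Gamma$ is the sum of the orbital widths. Appendix C gives the derivation.

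## V. Optimal protocols

In this section we use the minimum model, with $|\mathbf M(t)|=M$ and with polar and azimuthal angles $\theta$ and $\phi$.

### A. Uniform precession and sharpness

For constant $\theta$ and $\phi=\Omega t$, the rotating-frame Hamiltonian is $\epsilon_{\rm d}-M_\perp\sigma_x-(M_z+\Omega/2)\sigma_z$. Equation (10) then reduces to the known result [4,5]

$$
I=\int dy\,w(y)\,\big[f(\epsilon_{\rm d}+y-\Omega/2)-f(\epsilon_{\rm d}+y+\Omega/2)\big], \tag{22}
$$

$$
w(y)=\frac{\Gamma^2M_\perp^2/\pi}{[(y-B)^2+\Gamma^2/4]\,[(y+B)^2+\Gamma^2/4]},
$$

where $B^2=M_\perp^2+(M_z+\Omega/2)^2$. The weight $w$ has total mass $4\Gamma M_\perp^2/(4B^2+\Gamma^2)$. After normalization, its second moment is $B^2+\Gamma^2/4$.

Choose $\epsilon_{\rm d}=\mu$ and $\Omega=-2M_z>0$. Then $B=M_\perp$ and the mass is $\eta_0\Gamma$. There are two useful limits.

- For $\Gamma\ll M_\perp\ll M$ at fixed $\beta M$, we get $I/\Gamma\to f(\mu-M)-f(\mu+M)=\tanh(\beta M/2)$. The right-hand side of Eq. (1) is therefore the least upper bound for every value of $\beta M$.
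- For $M_z\to-\infty$ at fixed $\Gamma$, $M_\perp$ and $\beta$, we get $I\to\eta_0\Gamma$. Equation (21) is therefore saturated at every ratio $\Gamma/M_\perp$.

### B. Markovian regime and high temperature

The approximation of Ref. [8] is second order in the coupling and takes the rates from the instantaneous levels. For a constant spectral density, it gives $\dot\rho=-i[h,\rho]-\Gamma[\rho-f(h)]$ for the one-body density matrix. The polarization $\mathbf s={\rm tr}\,\boldsymbol\sigma\rho$ then obeys

$$
\dot{\mathbf s}=2\,\mathbf s\times\mathbf M-\Gamma\mathbf u,\qquad \mathbf u=\mathbf s-\chi\mathbf M,\qquad I=\Gamma\,\overline{u_z}, \tag{23}
$$

with $\chi=[f(\epsilon_{\rm d}-M)-f(\epsilon_{\rm d}+M)]/M$.

The same equation with $\chi=\beta/2$ gives the exact current to first order in $\beta$, at any coupling. The error is uniform over all protocols (Appendix D).

In the periodic state, the time derivatives of $|\mathbf s|^2$ and $s_z$ average to zero. With $J=I/\Gamma$, this gives

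$$
\overline{|\mathbf u|^2}+\chi\,\overline{\mathbf M\cdot\mathbf u}=0,\qquad \Gamma J=2\,\overline{(\mathbf u\times\mathbf M)_z}. \tag{24}
$$

Fix $0<\theta<\pi$ and let $\phi(t)$ be arbitrary. Let $u_1$ be the component of $\mathbf u$ along the transverse part of $\mathbf M$, and $u_2$ the remaining transverse component. The second identity gives $|\overline{u_2}|=\Gamma|J|/2M_\perp$. In the first identity we use

$$
u_1^2+\chi M_\perp u_1\ge-\frac{\chi^2M_\perp^2}{4},\qquad \overline{u_2^2}\ge(\overline{u_2})^2,\qquad \overline{u_z^2}\ge J^2 .
$$

The result is

$$
\Big(1+\frac{\Gamma^2}{4M_\perp^2}\Big)J^2+\chi M_zJ\le\frac{\chi^2M_\perp^2}{4}.
$$

Solving this quadratic inequality, we obtain

$$
-\frac{\chi\Gamma M_\perp^2}{\Omega_*-2M_z}\le I\le\frac{\chi\Gamma M_\perp^2}{\Omega_*+2M_z},\qquad \Omega_*=\sqrt{4M^2+\Gamma^2}. \tag{25}
$$

For uniform precession, the stationary solution of Eq. (23) in the rotating frame gives

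$$
I=\frac{2\chi\Gamma M_\perp^2\,\Omega}{\Omega^2+4M_z\Omega+\Omega_*^2}. \tag{26}
$$

This attains the two ends of Eq. (25) at $\Omega=\mp\Omega_*$. Within Eq. (23), therefore, no choice of steps or pulses outperforms uniform precession at the frequency $\Omega_*$.

If $\theta$ may also vary in time, the optimum is

$$
\max|I|=\tfrac12\chi\Gamma\,(\Omega_*-\Gamma). \tag{27}
$$

It is again attained by uniform precession, now with $2|M_z|=\Omega_*-\Gamma$ (Appendix E).

### C. Steplike precession

In the protocol of Ref. [8], $\phi$ jumps by $2\pi/N$ after each interval $\delta t=\mathcal T/N$. Solving Eq. (23) for this protocol (Appendix F) gives

$$
I=-\frac{2\chi M}{\delta t}\cos\theta\,\sin^2\theta\,\sin^2\frac\pi N\;\frac{\sinh\Gamma\delta t}{\cosh\Gamma\delta t-\cos\psi}+I', \tag{28}
$$

where $|I'|\le2\chi\Gamma/\delta t$ and

$$
\cos\frac\psi2=\cos\frac\pi N\cos M\delta t-\cos\theta\,\sin\frac\pi N\,\sin M\delta t .
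$$

When $\Gamma/M$ is small enough for $I'$ to be negligible, this accounts for the numerical observations of Ref. [8]:

- The current is linear in $\Omega$ for $\Gamma\delta t\gg1$, with a slope that falls as $1/N$ for large $N$.
- Its sign reverses at $\theta=\pi/2$.
- For large $N$ it peaks when $\delta t$ is close to a multiple of the Rabi period $\pi/M$.

By Eq. (25), none of these peaks exceeds the best uniform precession.

### D. Enhancement beyond the Markovian regime

When $\beta M$ is large, shaping the protocol does help in the exact theory. Fix $\Gamma$ and $\beta>0$, take $\theta=\pi/2$, and let $M\to\infty$.

*Uniform precession gives at most $\Gamma/2$ in this limit, for any $\Omega$ and $\epsilon_{\rm d}$.* Here $B^2=M^2+\Omega^2/4$. If $|\Omega|\ge2M$, the mass of $w$ is at most $\Gamma/2$.

If $|\Omega|<2M$, then $B-|\Omega|/2\ge(\sqrt2-1)M$, so the region $|y|<|\Omega|/2$ contributes only $O(\Gamma^2/M)$. Outside that region, the brackets in Eq. (22) at $y$ and $-y$ are increments of $f$ over nonoverlapping intervals. Their magnitudes sum to at most one. Since $w$ is even and has mass at most $\Gamma$, we get $|I|\le\Gamma/2+O(\Gamma^2/M)$.

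*Piecewise constant $\phi(t)$ can give a current arbitrarily close to $\Gamma$.* Take a reference protocol from Sec. V.A whose current is as close to $\Gamma$ as desired, and divide its period into short slots. Its spin propagator across one slot is an element of SU(2) near the identity.

By the Chow–Rashevskii theorem [17], such an element is a finite product of rotations about $\pm x$ and $\pm y$, whose total angle tends to zero as the element approaches the identity. For large $M$, equatorial pulses perform these rotations within the slot. We fill the remaining time with short pulses along $+x$ and $-x$ that cancel in pairs.

As the slots shrink, the spin propagator converges uniformly to that of the reference protocol. By Eq. (5), $T$ then converges in norm, and so $I$ converges. Shaped equatorial protocols thus saturate Eq. (1) as $M\to\infty$, and they deliver at least twice the best current of uniform equatorial precession.

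## VI. Discussion and concluding remarks

We have treated nonadiabatic spin pumping as an optimization over all periodic motions of the magnetization. The results are the following.

(i) The current is bounded by $\Gamma\tanh(\beta M/2)$ at every frequency and coupling, and the bound is sharp.

(ii) In the Markovian approximation, and at any coupling to first order in $\beta$, the optimum at fixed cone angle is Eq. (25). It is reached by uniform precession.

(iii) For a strong equatorial magnetization, shaped pulses gain a factor of at least two over uniform precession, and they reach the bound.

Result (i) uses only unitarity, causality and the energy inequality (18). In this respect the sum rule (16) resembles the Bode–Fano limits for static networks [18], but it holds under arbitrary periodic driving.

Equation (12) includes dots with one-body magnetic anisotropy, spin–orbit coupling or a modulated gate. It applies to charge pumps as well. If $\sigma_a$ labels two leads with equal distributions, the pumped particle current is $I/2$, and it is at most $\tfrac14{\rm tr}\,\hat\Gamma\,\tanh(\beta\Delta/2)$.

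The results have three limitations. The spectral density is constant, so the Ohmic form used in Ref. [8] is covered only to the extent that it is flat over the relevant energies. Interactions are included only at weak coupling, and we have not proved Eq. (1) in the Kondo regime. Finally, for $\Gamma\sim M$ at low temperature, Eq. (21) bounds the optimum but does not determine it.

## Appendix A: Energy exchange

Let $h$ be smooth. From $[E,G]=iG\dot hG$ we get $[E,T]=-W^\dagger G\dot hGW$. Equation (6) and cyclicity give

$$
\|[E,T]\|^2={\rm Tr}\,(\dot h\mathcal A\dot h\mathcal A).
$$

The kernel of $\mathcal A$ is $V(t,t')$ for $t>t'$ and $V(t',t)^\dagger$ for $t<t'$. The two regions contribute equally, so

$$
\|[E,T]\|^2=2\,\overline{{\rm tr}\,\dot hZ},\qquad Z(t)=\int_{-\infty}^t dt'\,V(t,t')\,\dot h(t')\,V(t,t')^\dagger .
$$

The matrix $Z$ is Hermitian and periodic, and it obeys

$$
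\dot Z=\dot h-i[h,Z]-\tfrac12\{\hat\Gamma,Z\}. \tag{A1}
$$

On Hermitian matrix functions, introduce the positive semidefinite form $(X,X')={\rm Re}\,\overline{{\rm tr}\,\hat\Gamma XX'}$. Multiplying Eq. (A1) by $Z$, taking the trace and averaging, we find

$$
\overline{{\rm tr}\,\dot hZ}=(Z,Z).
$$

Next do the same with $K=h-C$ in place of the multiplier $Z$. We have $[K,h]=0$ and $\dot K=\dot h$. Also, $\overline{{\rm tr}\,K\dot K}=0$ and $\overline{{\rm tr}\,K\dot Z}=-\overline{{\rm tr}\,\dot hZ}$. Hence

$$
\overline{{\rm tr}\,\dot hZ}=(K,Z).
$$

Thus $(Z,Z)=(K,Z)$. The Cauchy–Schwarz inequality gives $(Z,Z)\le(K,K)=2\Gamma\Delta^2$, which is Eq. (18).

If $h$ is not smooth, convolve it in time with a narrow smooth probability density. The result still commutes with $C$, and it converges to $h$ in mean square as the width shrinks. The one-period propagator also converges, so the exponential decay of $V$ is uniform for small widths. By dominated convergence, $T$ converges in norm. Therefore $I[g]$ and $\Delta$ converge, and Eq. (19) holds in the limit.

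## Appendix B: Spin-flip rate of the minimum model

Let $U(t)$ be the propagator of $-\mathbf M(t)\cdot\boldsymbol\sigma$, and define the unit vector $\mathbf n(t)$ by $U^\dagger\sigma_zU=\mathbf n\cdot\boldsymbol\sigma$. Then $|\dot{\mathbf n}|^2=4(M_x^2+M_y^2)$. For $\tau>0$,

$$
T(t,t-\tau)=\Gamma e^{-(\Gamma/2+i\epsilon_{\rm d})\tau}\,U(t)U^\dagger(t-\tau).
$$

Inserting this in Eq. (8) gives

$$
\|[\sigma,T]\|^2=2\Gamma^2\int_0^\infty d\tau\,e^{-\Gamma\tau}\,\overline{|\mathbf n(t)-\mathbf n(t-\tau)|^2}.
$$

By Floquet's theorem, $\mathbf n$ is a sum of harmonics. Let $\nu_\omega$ be their squared amplitudes. Parseval's identity gives $\sum_\omega\nu_\omega=1$ and $\sum_\omega\nu_\omega\omega^2=4M_\perp^2$. Therefore

$$
\eta=\sum_\omega\nu_\omega\frac{\omega^2}{\omega^2+\Gamma^2}\le\eta_0 ,
$$

by Jensen's inequality for the concave function $x/(x+\Gamma^2)$.

## Appendix C: Interacting dot at weak coupling

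Let $H_{\rm d}(t)=H_0-\mathbf M(t)\cdot\sum_j\mathbf d_j^\dagger\boldsymbol\sigma\mathbf d_j$, where $H_0$ commutes with the charge and the total spin. Here $j$ labels orbitals, chosen to diagonalize the width matrix, and $\Gamma=\sum_j\Gamma_j$.

Let $\xi_s(t)=\sum_k\xi_{sk}e^{-iE_{sk}t}$, with $s=\pm$, be orthonormal Floquet solutions of $i\dot\xi=-\mathbf M\cdot\boldsymbol\sigma\,\xi$. Let $d_{js}$ annihilate the spin state $\xi_s(0)$ in orbital $j$, and let $d_{js}(\omega)$ be its component at the Bohr frequency $\omega$ of $H_0$. Because $H_0$ commutes with the total spin, the interaction-picture operator is

$$
d_{j\sigma}(t)=\sum_{s,k,\omega}\xi_{sk\sigma}\,e^{-i(E_{sk}+\omega)t}\,d_{js}(\omega).
$$

We assume that the frequencies $E_{sk}+\omega$ are distinct for distinct $(s,k,\omega)$.

In the secular master equation [14,19], $d_{js}(\omega)$ transfers an electron of spin $\sigma$ to the lead at the rate $\Gamma_j|\xi_{sk\sigma}|^2[1-f(E_{sk}+\omega)]$. Its adjoint acts at the same rate with $f$ in place of $1-f$. Each jump changes $N_s=\sum_jd_{js}^\dagger d_{js}$ by one, and the Lamb shift commutes with $N_s$.

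In a stationary state, define

$$
n_{js\omega}=\langle d_{js}^\dagger(\omega)d_{js}(\omega)\rangle,\qquad z_{js\omega}=\langle\{d_{js}(\omega),d_{js}^\dagger(\omega)\}\rangle\ge0 .
$$

The canonical anticommutation relation implies $\sum_\omega z_{js\omega}=1$. Let $\mathbb E_s$ be the average over $(k,\sigma)$ with probabilities $|\xi_{sk\sigma}|^2$. The current and the stationarity of $N_s$ read

$$
I=\sum_{s,j,\omega}\Gamma_j\,\mathbb E_s\big\{\sigma\,[n_{js\omega}-z_{js\omega}f(E_{sk}+\omega)]\big\},
$$

$$
0=\sum_{j,\omega}\Gamma_j\,\mathbb E_s\big[n_{js\omega}-z_{js\omega}f(E_{sk}+\omega)\big].
$$

Multiply the second equation by $\mathbb E_s\sigma$, sum over $s$, and subtract it from the first. The occupations drop out:

$$
I=-\sum_{s,j,\omega}\Gamma_j\,z_{js\omega}\,{\rm Cov}_s\big(\sigma,\,f(E_{sk}+\omega)\big).
$$

Now $\mathbb E_sE_{sk}^2=\overline{|\dot\xi_s|^2}=M^2$, and the variance of $\sigma$ is at most one. Hence

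$$
\big|{\rm Cov}_s\big(\sigma,g(E_{sk}+\omega)\big)\big|\le\min\big(\tfrac12\,{\rm osc}\,g,\;M\,{\rm Lip}\,g\big).
$$

By Eq. (20), each covariance is at most $\frac12\tanh(\beta M/2)$ in magnitude. The weights $\Gamma_jz_{js\omega}$ sum to $2\Gamma$, which proves Eq. (1).

## Appendix D: High-temperature limit

In the minimum model, the exact one-body density matrix is

$$
\rho(t)=\tfrac12+\Gamma\int_{-\infty}^t\!dt_1\int_{-\infty}^t\!dt_2\;V(t,t_1)\,F(t_1-t_2)\,V(t,t_2)^\dagger .
$$

Here $F(\tau)=ie^{-i\mu\tau}/[2\beta\sinh(\pi\tau/\beta)]$, understood as a principal value, is the Fourier transform of $f-\frac12$.

Write $U(t)U^\dagger(t-\tau)=a_0+i\mathbf a\cdot\boldsymbol\sigma$. Differentiating $\rho$ and using spin conservation in the tunneling gives

$$
\dot{\mathbf s}=2\,\mathbf s\times\mathbf M-\Gamma(\mathbf s-\mathbf s_0),\qquad I=\Gamma\,\overline{s_z-s_{0z}},
$$

$$
\mathbf s_0(t)=\int_0^\infty d\tau\,\frac{2e^{-\Gamma\tau/2}\cos[(\epsilon_{\rm d}-\mu)\tau]}{\beta\sinh(\pi\tau/\beta)}\;\mathbf a(t,\tau).
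$$

The Dyson expansion gives $\mathbf a=\int_{t-\tau}^t\mathbf M\,dt'+O(M^2\tau^2)$. Moreover,

$$
\int_{t-\tau}^t\mathbf M\,dt'=\tau\mathbf M(t)-\frac{d}{dt}\int_0^\tau d\tau'\,(\tau-\tau')\,\mathbf M(t-\tau').
$$

Put $\Lambda=M+\Gamma+|\epsilon_{\rm d}-\mu|$. Using $\int_0^\infty x\,dx/\sinh x=\pi^2/4$, we obtain

$$
\mathbf s_0=\tfrac12\beta\,\mathbf M-\dot{\mathbf y}+O(\beta^2M\Lambda),
$$

where $\mathbf y$ is periodic and of size $O(\beta^2M)$.

Consequently $\mathbf s+\Gamma\mathbf y$ satisfies Eq. (23) with $\chi=\beta/2$, up to a source of size $O(\Gamma\beta^2M\Lambda)$. Homogeneous solutions decay at the rate $\Gamma$. The exact current therefore differs from that of Eq. (23) by $O(\Gamma\beta^2M\Lambda)$. All implied constants are independent of the protocol.

## Appendix E: Time-dependent polar angle

Put $\mathbf v=\mathbf u+\chi\mathbf M/2$ and $\kappa=\chi M/2$. The first identity in Eq. (24) becomes $\overline{|\mathbf v|^2}=\kappa^2$. Define $x,y\in[0,1]$ by $\overline{v_z^2}=\kappa^2x^2$ and $\overline{M_z^2}=M^2y^2$. Then $|J|\le\kappa(x+y)$.

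The second identity and the Cauchy–Schwarz inequality give

$$
\Gamma|J|\le2\kappa M\sqrt{(1-x^2)(1-y^2)}\le2\kappa M\Big[1-\frac{(x+y)^2}{4}\Big]\le\chi M^2-\frac{J^2}{\chi}.
$$

Hence $|J|\le\chi(\Omega_*-\Gamma)/2$. Equation (26) attains this value for $\Omega=\Omega_*$ and $2M_z=\Gamma-\Omega_*$.

## Appendix F: Steplike precession

We use a frame that turns with each step, so that $\mathbf M=M\mathbf m$ is fixed. Let $R_{\mathbf e}(\alpha)$ be the rotation by $\alpha$ about $\mathbf e$. Between jumps,

$$
\mathbf u(t)=e^{-\Gamma t}R_{\mathbf m}(-2Mt)\,\mathbf u_+ ,
$$

where $\mathbf u_+$ is the value just after a jump. At a jump, $\mathbf s$ is multiplied by $R_z(-2\pi/N)$.

Put $\zeta=e^{-\Gamma\delta t}$ and $\mathcal R=R_z(-2\pi/N)R_{\mathbf m}(-2M\delta t)$. The composition rule for rotations shows that $\mathcal R$ has the angle $\psi$ of Eq. (28). Periodicity requires

$$
\mathbf u_+=\chi\,(1-\zeta\mathcal R)^{-1}(\mathcal R-1)\,\mathbf M .
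$$

Resolving $\mathbf m$ along the axis of $\mathcal R$ and perpendicular to it, we obtain

$$
\mathbf m\cdot\mathbf u_+=-\chi M\,\frac{(1+\zeta)(1-\mathbf m\cdot\mathcal R\mathbf m)}{1-2\zeta\cos\psi+\zeta^2},
$$

where $1-\mathbf m\cdot\mathcal R\mathbf m=2\sin^2\theta\,\sin^2(\pi/N)$.

This component contributes $(1-\zeta)\cos\theta\,(\mathbf m\cdot\mathbf u_+)/\delta t$ to the current, which is the first term of Eq. (28). The perpendicular component rotates at the frequency $2M$, so it contributes at most $\Gamma|\mathbf u_+|/(M\delta t)$. Equation (23) implies $|\mathbf s|\le\chi M$, and hence $|\mathbf u_+|\le2\chi M$. This gives the stated bound on $I'$.
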